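# A short Morse-theoretic proof of Banerjee's theorem on discriminant complements of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a line bundle of degree $n$ on a curve of genus $g$. I. Banerjee showed that the space of holomorphic sections of $L$ with simple zeros has the same integral cohomology as its smooth analogue in degrees $k\le (n-2g)/2$. We give a short proof using one explicit function, elementary Morse theory and Riemann–Roch. The proof shows more: the inclusion is $(n-2g)$-connected.

## 1. Introduction

Let $X$ be a smooth projective complex curve of genus $g$, and let $L$ be a holomorphic line bundle of degree $n$ on $X$. Let $\mathbb U$ be the space of smooth sections of $L$ whose zeros are all isolated and of index $1$. We give it the $C^\infty$ topology; the proof works unchanged for any $C^m$ topology. Let $U\subset\mathbb U$ be the subspace of holomorphic sections with simple zeros.

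**Theorem A** (Banerjee [Ba, Theorem 1.1]). *The restriction map $H^k(\mathbb U;\mathbb Z)\to H^k(U;\mathbb Z)$ is an isomorphism for $0\le 2k\le n-2g$.*

### Previous work

Banerjee's proof builds simplicial resolutions of the discriminant, both for $L$ and for a family of line bundles. It compares their spectral sequences through Alexander duality and applies a truncated form of the McDuff–Segal homology fibration theorem. It then identifies a homotopy fibre with $\mathbb U$, using the classifying space of a gauge group and a point-pushing computation. I know of no other proof of Theorem A.

The closest later results also use spectral sequences. Aumonier [Au] proves a general h-principle. For curves, it compares $U$ with a different space, that of nowhere vanishing continuous sections of the jet bundle $J^1L$, in integral homology of degree less than $(n-2g-1)/2$. O. Banerjee [OB] and Das and Howe [DH] study the stable rational cohomology. On the homotopy side, Shimada [Sh], following Dolgachev and Libgober [DL], computes $\pi_1(U/\mathbb C^*)$ for very ample $L$ of degree $n\ge g+4$, under a genericity hypothesis on the embedded curve.

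### What is new

A pair $(Y,Y')$ is *$q$-connected* if every map $(D^k,\partial D^k)\to(Y,Y')$ with $0\le k\le q$ can be deformed into $Y'$ relative to $\partial D^k$. We prove Theorem A by proving the following.

**Theorem B.** *For every $L$ of degree $n\ge 2g$, the pair $(\mathbb U,U)$ is $(n-2g)$-connected.*

This gives isomorphisms on homotopy groups, as well as on cohomology, in all degrees $k<n-2g$. That is about twice the range of Theorem A.

The proof has two steps. First, an explicit homotopy replaces $\mathbb U/\mathbb C^*$ by a complex $n$-manifold $M$, in which $U/\mathbb C^*$ is the zero set of a holomorphic map $A\colon M\to\mathbb C^g$. Second, we apply Morse theory to $E+N|A|^2$, where $E$ is an energy that keeps the zeros apart and $N$ is large. The new ingredient is the index estimate in Lemma 2. No resolution of the discriminant, spectral sequence, fibration criterion or mapping class group is needed.

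Letting the holomorphic structure of $L$ vary is an idea from [DL] and [Ba]. The local sections in Section 2 come from the classical proof of Abel's theorem [Fo, §20]. Bounding indices by complex geometry goes back to Andreotti–Frankel [AF] and Bott [Bo]. Morse theory on covers where holomorphic forms become exact appears in [Si] and [DPS].

### Tools

Besides elementary topology, we use three textbook results.

1. **Hodge theory on $X$** [Fo, §19]. Every real degree-one cohomology class has a unique harmonic representative. Every smooth $(0,1)$-form is uniquely $a+\bar\partial h$, where $a$ is an antiholomorphic $1$-form and $h$ has mean zero. By the open mapping theorem, $a$ and $h$ depend continuously on the form.

2. **Riemann–Roch.** For a divisor $S$, we have $h^0(S)-h^0(K-S)=\deg S-g+1$.

3. **Morse theory** [Mi, §§3, 6, 22]. Let $f$ be a smooth function on a manifold, with compact sublevel sets, and let $b<b'$ be regular values. If all critical points in $f^{-1}[b,b']$ have index greater than $q$, then $(\{f\le b'\},\{f\le b\})$ is $q$-connected.

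Here the index is the number of negative eigenvalues of the Hessian. Degenerate critical points are allowed in (3). Indeed, a $C^2$-small perturbation supported in $f^{-1}(b,b')$ makes the critical points there nondegenerate and preserves the lower bound on their indices.

## 2. A finite-dimensional model

Let $C$ be the complex manifold of $n$-element subsets of $X$. The indices of the zeros of a section sum to $n$, so each $s\in\mathbb U$ has a zero set $Z(s)\in C$. The map $Z$ is continuous, because a zero of index $1$ persists under small perturbations.

Put $P=\mathbb U/\mathbb C^*$ and $F=U/\mathbb C^*\subset P$. The projection $\mathbb U\to P$ is a principal $\mathbb C^*$-bundle, trivial over each open set $\{s(p)\neq0\}$, $p\in X$.

Let $\omega=(\omega_1,\dots,\omega_g)$ be a basis of the holomorphic $1$-forms. Define
$$
M=\{[\sigma]\in P:\ \bar\partial\sigma=a\sigma\text{ for some antiholomorphic $1$-form }a\},
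$$
$$
A[\sigma]=\frac1{2\pi i}\int_X a\wedge\omega\in\mathbb C^g .
$$
The integral vanishes only if $a=0$, so $F=A^{-1}(0)$.

**Lemma 1.**

(a) *The map $Z\colon M\to C$ is a covering, and $(Z,A)\colon M\to C\times\mathbb C^g$ is injective and proper.*

(b) *In the complex structure lifted from $C$, the map $A$ is holomorphic. Over $\{x_1,\dots,x_n\}$, its derivative is*
$$
dA(v)=\sum_j\omega(v_j),\qquad v_j\in T_{x_j}X. \tag{1}
$$

(c) *The inclusion $M\subset P$ is a homotopy equivalence.*

**Proof.** We claim that for each $[s]\in P$ there is exactly one $r[s]=[\sigma]\in M$ such that $Z(\sigma)=Z(s)$ and $\sigma/s$ has a continuous logarithm on $X\setminus Z(s)$.

*Uniqueness.* Let $[\sigma]\in M$. Locally $a=d\phi$ with $\phi$ antiholomorphic, and $e^{-\phi}\sigma$ is holomorphic with simple zeros. So the ratio of two candidates for $\sigma$ is locally the exponential of a harmonic function, even near the zeros. Its logarithm therefore extends to a harmonic function on $X$, and is constant.

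*Local sections of $Z$.* Fix $\{p_1,\dots,p_n\}\in C$ and disjoint coordinate discs $|z_j|\le3$ centred at the $p_j$. The bundles $L$ and $\mathcal O(\sum p_j)$ have the same degree, so they are smoothly isomorphic. Hence $L$ has a smooth section $s_0$ that vanishes only at the $p_j$ and near $p_j$ is $z_j$ times a nonvanishing smooth section.

Choose smooth cutoffs $\beta_j\colon X\to[0,1]$, supported in $|z_j|<3$ and equal to $1$ on $|z_j|\le2$. Regard the polydisc $B=\{t\in\mathbb C^n:|t_j|<1\}$ as an open subset of $C$. For $t\in B$ put
$$
s_t=s_0\prod_j\Bigl(1-\frac{t_j\beta_j}{z_j}\Bigr).
$$
Then $s_t\in\mathbb U$ and $Z(s_t)=t$. The form $\theta_t=\bar\partial s_t/s_t$ is smooth on $X$, and is independent of $t$ on the discs $|z_j|\le2$. Write $\theta_t=a_t+\bar\partial h_t$ by Hodge theory, and put $\sigma_t=e^{-h_t}s_t$. Then $\bar\partial\sigma_t=a_t\sigma_t$, so $t\mapsto[\sigma_t]$ is a continuous section of $M\to C$ over $B$. Stokes' theorem and Cauchy's formula give
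$$
\begin{aligned}
A[\sigma_t]-A[\sigma_0]
&=\frac1{2\pi i}\int_X(\theta_t-\theta_0)\wedge\omega\\
&=-\frac1{2\pi i}\sum_j\oint_{|z_j|=2}\log\Bigl(1-\frac{t_j}{z_j}\Bigr)\,\omega
=\sum_j\int_0^{t_j}\omega .
\end{aligned}\tag{2}
$$

*Existence and continuity of $r$.* Represent each $\xi\in H^1(X;\mathbb Z)$ by a real harmonic form, and put $\gamma_\xi=\exp(2\pi i\int\xi)\colon X\to S^1$, integrating from a fixed base point. The form $\xi^{0,1}$ is antiholomorphic, so multiplication by $\gamma_\xi$ preserves $M$, and
$$
A[\gamma_\xi\sigma]=A[\sigma]+\int_X\xi\wedge\omega. \tag{3}
$$
The map $\xi\mapsto\int_X\xi\wedge\omega$ is a real-linear isomorphism $H^1(X;\mathbb R)\to\mathbb C^g$. It therefore embeds $H^1(X;\mathbb Z)$ as a lattice.

Let $s\in\mathbb U$ have $Z(s)=t\in B$. The function $s/\sigma_t$ has winding number $1-1=0$ around each zero. Its winding numbers along loops thus define a class $\xi(s)\in H^1(X;\mathbb Z)$. This class is locally constant in $s$, since it can be read off from finitely many fixed loops outside the discs. All winding numbers of $s/(\gamma_{\xi(s)}\sigma_t)$ vanish, so this function has a logarithm. Hence
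$$
r[s]=[\gamma_{\xi(s)}\,\sigma_{Z(s)}].
$$
This proves the claim and shows that $r\colon P\to M$ is continuous. By uniqueness, $r$ is the identity on $M$.

It follows that $(t,\xi)\mapsto[\gamma_\xi\sigma_t]$ is a homeomorphism from $B\times H^1(X;\mathbb Z)$ onto the part of $M$ over $B$, with inverse $[s]\mapsto(Z(s),\xi(s))$. Together with (2) and (3), this proves (a) and (b).

*A homotopy from the identity to $r$.* Fix a Hermitian metric on $L$. Represent $[s]$ and $r[s]$ by sections $s$ and $\sigma$ of supremum norm $1$. Away from the zeros, write $\sigma=e^us$ and put $\rho=\exp(-1/(|s||\sigma|))$. Join $s$ to $\rho s$ linearly, then follow the path
$$
\rho\,e^{\tau u}s,\qquad 0\le\tau\le1,
$$
and then join $\rho\sigma$ to $\sigma$ linearly.

The factor $\rho$ makes these sections smooth at the zeros. Indeed, away from the zeros the middle path is locally $\rho\,s^{1-\tau}\sigma^\tau$. Each of its derivatives along $X$ is bounded by $c\,\rho\,(|s||\sigma|)^{-m}$ for some $m$, with $c$ independent of $\tau$ and locally uniform in $s$. This bound tends to $0$ as $|s||\sigma|\to0$. So the section and all its derivatives extend by zero, continuously in $s$, $\tau$ and the point of $X$.

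All sections on the three paths have zero set $Z(s)$ and indices $1$, so they lie in $\mathbb U$. The choices of $s,\sigma,u$ can be made continuously, locally on $P$. Changing them only multiplies each section on the paths by a constant. We have therefore defined a homotopy $P\times[0,1]\to P$ from the identity to $r$, which proves (c). ∎

## 3. The index estimate

Assume $n\ge2g\ge2$. Let $G$ be the logarithm of the norm of the canonical section of $\mathcal O(\Delta)$ on $X\times X$, for any Hermitian metric. All we need is that $G$ is smooth off the diagonal $\Delta$, and that $G(z,w)-\log|z-w|$ extends smoothly across $\Delta$ in each coordinate disc. Define $E\colon C\to\mathbb R$ by
$$
E=-\sum_{j\ne l}\bigl(G_{jl}+e^{G_{jl}}\bigr),\qquad G_{jl}=G(x_j,x_l),
$$
where the sum is over ordered pairs. The first term keeps the points apart. The second will make the Levi form of $E$ very negative on relative motions of nearby points.

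The function $G$ is bounded above and tends to $-\infty$ at $\Delta$. So $E$ is bounded below and has compact sublevel sets. Write $E$ also for $E\circ Z$. By Lemma 1(a), each of the functions
$$
f_N=E+N|A|^2\colon M\to\mathbb R,\qquad N\ge1,
$$
has compact sublevel sets.

**Lemma 2.** *There is a constant $R$, independent of $N$, such that every critical point of $f_N$ with $f_N\ge R$ has index greater than $n-2g$.*

**Proof.** Suppose not. Then there is a sequence of numbers $N\ge1$, and of critical points of $f_N$ of index at most $n-2g$, along which $f_N\to\infty$. All limits and $O$-estimates below refer to this sequence, and we pass to subsequences freely.

Order the zeros $x_1,\dots,x_n$. We may assume that $x_j\to p_j\in X$. Let $S$ be the set of distinct limit points, and for $p\in S$ let $m_p$ be the number of $j$ with $p_j=p$. Fix a holomorphic coordinate centred at each $p\in S$, and let $z_j$ be the coordinate of $x_j$. Thus $z=(z_1,\dots,z_n)\to0$, and the tangent spaces of $M$ are identified with $\mathbb C^n$.

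Call an ordered pair $j\ne l$ *colliding* if $p_j=p_l$, and write $\sum'$ for a sum over such pairs. Write
$$
\operatorname{Lev}f(v)=\sum_{j,l}\frac{\partial^2f}{\partial z_j\,\partial\bar z_l}\,v_j\bar v_l
$$
for the Levi form. For a colliding pair, $e^{G_{jl}}$ is comparable to $|z_j-z_l|$, and
$$
\partial G_{jl}(v)=\frac{v_j-v_l}{2(z_j-z_l)}+O(|v|),\qquad \operatorname{Lev}G_{jl}(v)=O(|v|^2).
$$
The second estimate holds because $\log|z_j-z_l|$ is pluriharmonic. For the other pairs, $G_{jl}$ and its derivatives are bounded. Since $\partial e^G=e^G\partial G$ and $\operatorname{Lev}e^G=e^G(\operatorname{Lev}G+|\partial G|^2)$, we get, for some $c>0$,
$$
\partial E(v)=-\frac12{\sum}'\,\frac{v_j-v_l}{z_j-z_l}+O(|v|), \tag{4}
$$
$$
\operatorname{Lev}E(v)\le-c\,{\sum}'\,\frac{|v_j-v_l|^2}{|z_j-z_l|}+O(|v|^2). \tag{5}
$$

*Step 1: some nonzero holomorphic $1$-form vanishes on $S$.* At each critical point consider the form $\eta=N\sum_\alpha\overline{A_\alpha}\,\omega_\alpha$. In the norm for which the $\omega_\alpha$ are orthonormal, $\|\eta\|=N|A|$. By (1) and (4), the equation $\partial f_N=0$ gives
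$$
\sum_j\eta(v_j)=\frac12{\sum}'\,\frac{v_j-v_l}{z_j-z_l}+O(|v|)\qquad\text{for all }v. \tag{6}
$$

We first check that $\|\eta\|\to\infty$. If there is a colliding pair, take $v=z$ in (6). The right side has a positive limit and the left side is $O(\|\eta\|\,|z|)$, so $\|\eta\|\to\infty$. If there is no colliding pair, then $E$ is bounded, so $\|\eta\|^2\ge N|A|^2=f_N-E\to\infty$.

We may assume that $\eta/\|\eta\|\to\eta_\infty\ne0$. Given $p\in S$, take $v_j=1$ when $p_j=p$ and $v_j=0$ otherwise. The sum on the right of (6) vanishes. Dividing by $\|\eta\|$ and passing to the limit gives $m_p\,\eta_\infty(p)=0$. So $\eta_\infty$ vanishes on $S$.

*Step 2: the linear map*
$$
\lambda\colon\bigoplus_{p\in S}T_pX\to\mathbb C^g,\qquad \lambda(w)=\sum_{p\in S}\omega(w_p),
$$
*has a kernel of dimension at least $g$.* The Hessian $Q$ of $f_N$ is nonnegative on a real subspace $V\subset\mathbb C^n$ of real codimension at most $n-2g$. The complex subspace $V\cap iV$ then has complex dimension at least $2g$. So we can choose a complex subspace
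$$
W\subset V\cap iV\cap\ker dA
$$
of dimension $g$. For $v\in W$ we have $\operatorname{Lev}|A|^2(v)=|dA(v)|^2=0$, and hence
$$
\operatorname{Lev}E(v)=\operatorname{Lev}f_N(v)=\tfrac14\bigl(Q(v)+Q(iv)\bigr)\ge0 .
$$
By (5), $|v_j-v_l|^2=O(|z_j-z_l|\,|v|^2)$ for every colliding pair and every $v\in W$.

We may assume that $W\to W_\infty$ in the Grassmannian. Each $v\in W_\infty$ then has $v_j=v_l$ for all colliding pairs, so we can write $v_j=w_{p_j}$. Passing to the limit in $dA(v)=0$ and using (1) gives $\sum_p m_p\,\omega(w_p)=0$. Thus $v\mapsto(m_pw_p)_{p\in S}$ embeds $W_\infty$ in $\ker\lambda$.

*Step 3: contradiction.* Regard $S$ as a reduced divisor. The transpose of $\lambda$ is evaluation of holomorphic $1$-forms on $S$, so $\lambda$ has rank $g-h^0(K-S)$. By Riemann–Roch,
$$
\dim\ker\lambda=\deg S-g+h^0(K-S)=h^0(S)-1 .
$$
By Step 1, multiplication by $\eta_\infty$ embeds $H^0(\mathcal O(S))$ in $H^0(K)$. Hence $h^0(S)\le g$ and $\dim\ker\lambda\le g-1$. This contradicts Step 2. ∎

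## 4. Proofs of the theorems

**Proof of Theorem B.** The space $U$ is the preimage of $F$ under the fibre bundle $\mathbb U\to P$, and $M\subset P$ is a homotopy equivalence. So it suffices to show that $(M,F)$ is $(n-2g)$-connected. If $g=0$ then $M=F$, so assume $g\ge1$.

A nonzero holomorphic $1$-form has at most $2g-2<n$ zeros. By (1), $A$ is therefore a submersion, and $F=A^{-1}(0)$ is a closed submanifold of $M$. Let $T$ be an open tubular neighbourhood of $F$.

Let $\varphi\colon(D^k,\partial D^k)\to(M,F)$ be a map with $k\le n-2g$. Take $R$ as in Lemma 2, and enlarge it so that $E<R$ on $\varphi(\partial D^k)$. Since $A=0$ on $F$, we have $f_N<R$ on $\varphi(\partial D^k)$ for every $N$.

The compact sets $\{f_N\le R+1\}$ decrease as $N$ grows, and their intersection lies in $F$. So we can fix $N$ with $\{f_N\le R+1\}\subset T$.

By Sard's theorem, choose regular values $b<b'$ of $f_N$ with $R<b<R+1$ and $\varphi(D^k)\subset\{f_N\le b'\}$. By Lemma 2 and Morse theory, $\varphi$ deforms relative to $\partial D^k$ into $\{f_N\le b\}\subset T$. The deformation retraction of $T$ onto $F$ then carries it into $F$. ∎

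**Proof of Theorem A.** Put $q=n-2g$. There is nothing to prove unless $q\ge0$.

The space $U$ is Zariski open in the vector space $H^0(X,L)$, so any two of its points are joined by a path. By Theorem B, every point of $\mathbb U$ is joined by a path to $U$. This settles the case $k=0$.

Since $(\mathbb U,U)$ is $q$-connected, its relative homology vanishes in degrees at most $q$. By universal coefficients, so does its relative cohomology. Hence $H^k(\mathbb U;\mathbb Z)\to H^k(U;\mathbb Z)$ is an isomorphism for all $k<q$. This includes every $k\ge1$ with $2k\le q$. ∎

## 5. Two remarks

**Homotopy groups.** Let $n\ge 2g\ge2$. The space $C$ is aspherical [FN], so $M$ and $\mathbb U$ are aspherical too. Theorem B then gives $\pi_k(U)=0$ for $2\le k<n-2g$.

By Lemma 1, a loop in $C$ lifts to a loop in $M$ exactly when $\omega$ has integral zero over the $1$-cycle traced by its points. This means that the cycle is null-homologous. So for every $L$ of degree $n\ge2g+2$, with no genericity hypothesis,
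$$
\pi_1(U/\mathbb C^*)\cong\ker\bigl(\pi_1(C)\to H_1(X;\mathbb Z)\bigr).
$$

**The bound $n-2g$ cannot be raised in general.** Let $X\to\mathbb P^1$ be a hyperelliptic double cover with $g\ge2$, and let $L$ be the pullback of $\mathcal O(g)$, so that $n=2g$. Since $h^0(L)=g+1$, every holomorphic section is a pullback. Loops in $U$ therefore preserve the partition of the zeros into conjugate pairs. On the other hand, half-twists lift to loops in $M$ and realize all transpositions of the zeros. So $(\mathbb U,U)$ is not $1$-connected.
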